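\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}
\newcommand{\cc}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fw}{\mathfrak w}
\newcommand{\calh}{\mathcal H}
\newcommand{\calo}{\mathcal O}
\newcommand{\calt}{\mathcal T}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mult}{mult}
\newtheorem{Thm}{Theorem}[section]
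\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Global Howe duality on the $4$-fold cover]{Global Howe duality for the theta lifting on the $4$-fold cover of the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F27, 11F30}

\begin{document}

\begin{abstract}
Leslie used the theta representation of the $4$-fold cover of the symplectic group to define a tower of liftings, and showed that the first non-zero lift of a cuspidal representation is a sum of nearly equivalent cuspidal representations. We prove that this lift is irreducible, and that the lifting is an involution on isomorphism classes which preserves cuspidal multiplicities.

We also show that a cuspidal representation of rank $m$ first occurs in rank $m+O(\sqrt m)$, where the known bound was $4m$, and that the theta representation has multiplicity one among automorphic forms.
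\end{abstract}

\maketitle

\section{Introduction}

In the classical theta correspondence every cuspidal representation has a well-defined partner in a Witt tower. Rallis \cite{R} showed that the first non-zero lift is cuspidal. M{\oe}glin \cite{M}, Jiang--Soudry \cite{JS} and Wu \cite{Wu} proved that it is irreducible and lifts back to the original representation. Their proofs rest on the regularized Siegel--Weil formula. Irreducibility also follows from local Howe duality at all places \cite{KR}, and the preservation of multiplicities goes back to \cite{R} (see also \cite{Gan}).

Towers of liftings have since been found on other covering groups \cite{BFG,FG2,L}. We study the one introduced by Leslie \cite{L}. Let $K$ be a number field containing $\mu_4$, let $G_r$ be the $4$-fold cover of $\Sp_{2r}(\A)$, and let $\Theta_r$ be its theta representation (denoted $\Theta_{2r}$ in \cite{L}). For an irreducible genuine cuspidal representation $\pi$ of $G_m$, the lift $\Theta_k(\pi)$ is the span of the functions
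\[
\theta(f)(h)=\int_{[\Sp_{2m}]}\theta(g,h)\overline{f(g)}\,dg,\qquad \theta\in\Theta_{m+k},\ f\in\pi,\ h\in G_k .
\]
Leslie proves that there is a first index $n(\pi)\leq 4m$ with non-zero lift, and that $\Theta(\pi):=\Theta_{n(\pi)}(\pi)$ is cuspidal. If $n(\pi)>m$, each of its irreducible summands is a CAP representation \cite[Theorems 1.1, 1.2 and 11.1]{L}. His argument controls only the unramified components, so it does not bound the number of summands.

Our main result is that there is exactly one. Write $\mult(\pi)$ for the multiplicity of $\pi$ in the cuspidal spectrum.

\begin{Thm}\label{Thm: Howe}
Let $\pi$ be an irreducible genuine cuspidal automorphic representation of $G_m$, $m\geq1$, and put $n=n(\pi)$.
\begin{enumerate}
\item $\Theta(\pi)$ is irreducible. Its isomorphism class and the integer $n$ depend only on the isomorphism class of $\pi$.
\item $n(\Theta(\pi))=m$ and $\Theta(\Theta(\pi))\cong\pi$.
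\item $\mult(\Theta(\pi))=\mult(\pi)$, and the lifting is a bijection between the irreducible subspaces of the two isotypic components.
\item For $k>n$, the lift $\Theta_k(\pi)$ is orthogonal to all cusp forms. It is square-integrable if $k+n>2m$, and irreducible for all large $k$.
\end{enumerate}
\end{Thm}

There is no local hypothesis on $\pi$. When $n\geq m$, part (4) shows that all lifts are square-integrable, as anticipated at the end of \cite[\S12]{L}. Part (2) turns an upper bound for the first occurrence into a lower bound, and we obtain the following.

\begin{Thm}\label{Thm: first}
For every $\pi$ as above, $\;|n(\pi)-m-2|\leq 2\sqrt{2m+1}$.
\end{Thm}

The proof of Theorem \ref{Thm: Howe} needs the following rigidity of the kernel.

\begin{Thm}\label{Thm: mult one}
The space of $G_r$-maps from $\Theta_r$ to automorphic forms on $G_r$ is one-dimensional.
\end{Thm}

We prove Theorem \ref{Thm: Howe} by counting, without a Siegel--Weil formula or local Howe duality. Let $\calt(\pi,\sigma)$ be the span of the periods of $\Theta_{m+n}$ against all cuspidal realizations of $\pi$ and $\sigma$. We lift $\pi$ to very high rank. There a Fourier coefficient attached to the orbit $(3^{2m}1^{2k})$ recovers $\pi$, while the constant terms record every $\sigma$ with $\calt(\pi,\sigma)\neq0$. This gives
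\begin{equation}\label{eqn: count}
\sum_\sigma \mult(\sigma)\dim\calt(\pi,\sigma)\leq\mult(\pi).
\end{equation}
Since $\calt$ is symmetric, the sum must have a single term and equality must hold.

Recovering $\pi$ from a degenerate coefficient of a high lift, and comparing multiplicities in this way, is an idea of Howe \cite{H} and J.-S. Li \cite{Li}, used also in \cite{GI}. Our root exchanges follow the deformation method of Gomez--Gourevitch--Sahi \cite{GGS1}. The proof of Theorem \ref{Thm: first} adapts an argument of Jiang--Liu \cite{JL} for linear groups.

\begin{Rem}
If $\mult(\pi)=1$, then $\Theta(\Theta(\pi))=\pi$ as spaces of functions. If $\mult(\pi)>1$, we prove only that they are isomorphic. We do not claim that the constant in Theorem \ref{Thm: first} is optimal.
\end{Rem}

The paper is organized as follows. Sections \ref{S: notation} and \ref{S: theta} fix notation and list the facts we use about $\Theta_r$, and Section \ref{S: exchange} treats root exchange. Section \ref{S: local} computes the relevant local coinvariants at every place, including the even and the complex ones. We prove Theorem \ref{Thm: mult one} in Section \ref{S: mult one}, and study constant terms and Fourier coefficients of lifts in Section \ref{S: lift}. Theorems \ref{Thm: Howe} and \ref{Thm: first} are proved in Sections \ref{S: Howe} and \ref{S: first}.

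\section{Notation}\label{S: notation}

\subsection{Groups and characters}
All archimedean places of $K$ are complex. Fix a non-trivial character $\psi$ of $K\backslash\A$ and a faithful character $\epsilon$ of $\mu_4$. Let $W_r$ be a symplectic space of dimension $2r$, and write $[H]=H(K)\backslash H(\A)$. Unipotent subgroups, $\Sp_{2r}(K)$ and $\Sp_{2r}(K_\infty)$ lift uniquely to $G_r$. The preimages of $\Sp(W_m)$ and $\Sp(W_n)$ in $G_{m+n}$ commute, as do the preimages of the factors of a Levi subgroup.

A \emph{function on $G_r$} is smooth, genuine, of uniform moderate growth and left $\Sp_{2r}(K)$-invariant. Representations are taken on smooth vectors, and functionals are continuous at the archimedean places.

We identify $\mathfrak{sp}(W)$ with $\mathrm{Sym}^2W$, where $xy$ acts by $w\mapsto\la x,w\ra y+\la y,w\ra x$. For subspaces $X,Y$ we write $XY$ for the span of the products. If $X$ is isotropic, the unipotent radical of its stabilizer is $U_X=\exp(XX^\perp)$. A linear map $A:X\to X^\perp/X$ defines a character
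\[
\psi_A(\exp xy)=\psi(\la Ax,y\ra)
\]
of $U_X$. By Witt's theorem, two injective maps give conjugate characters if the alternating forms $\la Ax,Ax'\ra$ are equivalent. A symmetric form $T$ on $X$ similarly defines a character $\psi_T$ of $\exp(XX)$.

\subsection{Coefficients and exponents}
For a unipotent group $R$ with character $\psi_R$, we write $F^{R,\psi_R}$ for the Fourier coefficient of $F$, and $\Pi_{R,\psi_R}$ for the coinvariants of a local representation $\Pi$. We omit the character when it is clear. Constant terms and Jacquet modules are written $F_P$ and $\Pi_P$.

Let $Z$ be a cocharacter and $t\in\mathbb R_{>0}\subset K_\infty^\times$, with idele norm $|t|$. A function $\Phi$ has \emph{exponent} $e$ if $\Phi(Z(t)g)=|t|^e\Phi(g)$ for all $t$ and $g$; the zero function has every exponent. It is \emph{$Z$-finite} if its left translates by the $Z(t)$ span a finite-dimensional space. Let $P_a$ be the stabilizer of an isotropic subspace of dimension $a$. Exponents of $F_{P_a}$ refer to the central cocharacter of $\GL_a$.

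\section{Theta Representations}\label{S: theta}

We fix a distinguished character as in \cite[\S\S3--4]{L}. It determines $\Theta_r$ and the theta representations $\Theta_{\GL_a}$ of the factors of Levi subgroups. We use four facts.

\smallskip\noindent\textbf{(T1)} Along a parabolic subgroup with Levi factor $\prod\GL_{a_i}\times\Sp_{2r'}$, the constant term of $\Theta_r$ is non-zero and lies in $\bigotimes\Theta_{\GL_{a_i}}\otimes\Theta_{r'}$ (\cite[\S2]{FG1}, \cite[\S4]{L}). Along $P_a$ it has exponent
\[
E_a(r)=a(2r+2-a)/4 .
\]

\smallskip\noindent\textbf{(T2)} At every finite place $v$, the Jacquet modules of $\Theta_{r,v}$ are the irreducible representations $\bigotimes\Theta_{\GL_{a_i},v}\otimes\Theta_{r',v}$. The space of Whittaker functionals on $\Theta_{\GL_2,v}$ is one-dimensional.

The first assertion is proved as in \cite[Theorem I.2.9]{KP}. Its only input is that, at an exceptional character, the two rank-one intertwining operators for a simple root compose to zero. This is \cite[Theorem I.2.6]{KP}, which holds in every residual characteristic. For the second, the Jacquet module of $\Theta_{\GL_2,v}$ has dimension $[K_v^\times:K_v^{\times2}]$. On the torus of $\Mp_2$ it contains the exponent of each even Weil representation once. These Weil representations are therefore the composition factors of the restriction to $\Mp_2$, and exactly one of them is $\psi_v$-generic.

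\smallskip\noindent\textbf{(T3)} Let $S\in\fg=\mathfrak{sp}(W_r)$ be diagonalizable with rational eigenvalues, and let $f\in\fg^S_{-2}$. Put $N_{S,f}=\exp(\fg^S_{>1}+\fg^S_1\cap\fg_f)$, with the character $\psi_f$ defined by $f$. If $f^2\neq0$ on $W_r$, then $(\Theta_{r,w})_{N_{S,f},\psi_f}=0$ for almost all $w$. In particular the corresponding global coefficient vanishes.

Indeed, the wave front set of $\Theta_{r,w}$ is $(2^r)$ by \cite[\S8]{L} and \cite{KOW}. This gives the claim for neutral $S$ by \cite{MW1,P}. The module for general $S$ is a quotient of the neutral one (\cite[Theorem A]{GGS1}; see \cite{GGS2} for covers).

\smallskip\noindent\textbf{(T4)} At a complex place, $\Theta_{r,v}$ is the degenerate principal series normalized induced from the character $|\det|_v^{1/4}$ of the Siegel parabolic. This representation is irreducible \cite{LZ} and spherical, and its infinitesimal character is conjugate to $(\frac14,\frac34,\dots,\frac{2r-1}4)$.

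\section{Root Exchange}\label{S: exchange}

Let $\fb,\fd$ be subalgebras whose sum $\fa$ is the Lie algebra of a unipotent group, and assume $[\fa,\fa]\subset\fb\cap\fd$. Let $\varphi$ be a linear form on $\fa$ which defines characters of $B=\exp\fb$ and $C=\exp\fd$. Suppose that $\varphi([\cdot,\cdot])$ pairs $\fb/(\fb\cap\fd)$ perfectly with $\fd/(\fb\cap\fd)$. The root exchange lemma \cite[\S7.1]{GRS} states that
\begin{equation}\label{eqn: exchange}
F^{C}(g)=\int_{(B\cap C)(\A)\backslash C(\A)}F^{B}(ug)\,\psi_\varphi^{-1}(u)\,du,
\end{equation}
with absolute convergence, and likewise with $B$ and $C$ interchanged. At a finite place it gives $\Pi_B\cong\Pi_C$, equivariantly for the common normalizer of the data up to a modulus character. We say that the two coefficients are \emph{exchanged}.

\subsection{Exponents of Fourier coefficients}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple and let $Z$ be a cocharacter centralizing it. Let $\fg_{a,b}$ be the space of $h$-weight $a$ and $Z$-weight $b$, and assume $\fg_{1,0}=0$. Let $P$ be the parabolic subgroup whose unipotent radical has the positive $Z$-weights. Choose a $Z$-stable subspace $\fp\subset\fg_{1,*}$ which is Lagrangian for the form defined by $f$. Take $\fc=0$; if $\fg_{1,*}=0$ we also allow $\fc=\fg_f\cap\fg_{0,>0}$. Put
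\[
R=\exp(\fg_{\geq2,*}+\fp+\fc),\qquad R^0=\exp(\fg_{\geq 2,0}),
\]
with the characters $\psi_f$. Let $d(R)$ be the sum of the absolute values of the negative $Z$-weights on $\Lie R$.

\begin{Prop}\label{Prop: exponent}
\begin{enumerate}
\item If $F^{R}$ is $Z$-finite and $F_P$ has exponent $E$, then $F^{R}$ has exponent $E-d(R)$.
\item Let $v$ be finite and $\fc=0$. Suppose that the lifts of $Z(t)$, $t\in K_v^\times$, act by scalars on $\Pi_{R}$. Then $\Pi_R\cong(\Pi_P)_{R^0}$. If $\fp=\fg_{1,>0}$, the isomorphism commutes with the unipotent elements centralizing $h,f,Z$, and $\exp(\fg_f\cap\fg_{0,>0})$ acts trivially on $\Pi_R$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $s\geq0$ put
\[
\fr_s=\fc+\sum_{a+sb>1}\fg_{a,b}+\sum_{a+sb=1,\ b>0}\fg_{a,b}.
\]
For $s>0$ define $\fl_s$ in the same way, with $b<0$ in the last sum, and with $\fw_s=\fg_f\cap\sum_{a+sb=1}\fg_{a,b}$ added. The form defined by $f$ pairs $\fg_{a,b}$ with $\fg_{2-a,-b}$ and has radical $\fg_f$. Since $\fg_f$ has $h$-weights $\leq0$, the space $\fw_s$ has positive $Z$-weights. Hence $\fl_s$ and $\fr_s$ are exchanged, and so are $\Lie R$ and $\fr_0$.

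Only finitely many $s>0$ satisfy $a+sb=1$ for some weight $(a,b)$. If $s<s'$ are consecutive such values, or $s=0$ and $s'$ is the first, then $\fl_{s'}=\fr_s+\fw_{s'}$. After the last value, $\exp\fr_s$ is the product of $R^0$ and the unipotent radical of $P$.

By \eqref{eqn: exchange} and a change of variables, each exchange preserves $Z$-finiteness. It raises exponents by the sum of the absolute values of the weights removed. These weights are negative, and in total they are those counted by $d(R)$.

It remains to show that passing from $\fr_s$ to $\fl_{s'}$ changes nothing. Let $\Phi$ be the coefficient for $\fr_s$, assumed $Z$-finite. The space $\fw=\fw_{s'}$ normalizes $\fr_s$, fixes the character, and is abelian modulo $\fr_s$. So $\Phi$ has a Fourier expansion along it. As a function on $\fw(K_\infty)$, it has countably many frequencies, one for each rational character that occurs. Left translation by $Z(t)$ dilates the frequencies. By $Z$-finiteness, all the translates together have only countably many. Hence the only frequency is $0$, and $\Phi$ equals the coefficient for $\fl_{s'}$. The final coefficient is $(F_P)^{R^0}$, which has exponent $E$. This proves (1).

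In (2), a vector is fixed by a compact open subgroup of $\exp\fw$. Since $Z(t)$ acts by scalars, it is also fixed by all conjugates of this subgroup by the $Z(t)$, hence by $\exp\fw$. The same argument applies to $\fg_f\cap\fg_{0,>0}$. Finally, each $\fr_s$ and $\fl_s$ is stable under the centralizer of $h,f,Z$.
\end{proof}

\subsection{A particular exchange}\label{SS: particular}
Write
\[
W=(X_0\oplus W'\oplus X_0^*)\oplus(X\oplus X^*)\oplus W'',
\]
where $W',W''$ are non-degenerate. Let $A_0:X_0\to W'$ be an isomorphism; we allow $X_0=0$. Let $T$ be a split form on $X=X_1\oplus X_2$, with $X_1,X_2$ totally $T$-isotropic of dimension $d$. Write $W''=L\oplus L^*$ with $L,L^*$ Lagrangian. Put
\[
R=U_{X_0}\exp(XX+XL),\qquad R'=U_{X_0}\exp(XX+X_1W''),
\]
with the character $\psi_{A_0}\psi_T$. Let $\Lambda$ be the unipotent radical of the stabilizer of $X_1$ in $\SO(T)$. Identify $X_2^*$ with $X_1$ by $T$. Then $\Lie\Lambda$ is the alternating part of $X_1X_2^*$, so the characters $\psi_B$ of $\Lambda$ are indexed by alternating forms $B$ on $X_1$. The pair $(T,B)$ defines an injective map $A_B:X_1\to X_2\oplus X_2^*$, for which $\la A_Bx,A_Bx'\ra$ is a non-zero multiple of $B(x,x')$.

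\begin{Lem}\label{Lem: exchange}
The coefficient $(R\Lambda,\psi_{A_0}\psi_T\psi_B)$ is exchanged with $(U_{X_0\oplus X_1},\psi_{A_0\oplus A_B})$. The same holds with $R'$ in place of $R$.
\end{Lem}

\begin{proof}
Modulo their intersection, which contains all commutators, the two Lie algebras are
\[
X_0X_1^*\ \oplus\ X_2X_2\ \oplus\ X_2L\qquad\text{and}\qquad X_1W'\ \oplus\ (X_1X_2^*/\Lie\Lambda)\ \oplus\ X_1L^*.
\]
The first summands are paired perfectly by $A_0$, the second and third by $T$, and the other pairings vanish. For $R'$ the third summands are absent.
\end{proof}

\section{Local Theory}\label{S: local}

Fix $m\geq1$ and $N=3m+k$ with $k\geq0$. Write $W_N=X\oplus W'\oplus X^*\oplus W_k$ with $\dim X=\dim W'=2m$, and fix an isomorphism $A_0:X\to W'$. Put $U=U_X\subset\Sp(W_N)$ and
\[
D(F)=F^{U,\psi_{A_0}}.
\]
The character is fixed by $G'\times\Sp(W_k)$, where $G'\cong\Sp(W')$ acts on each of $X$, $W'$ and $X^*$.

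The maps $Y:X\to W_m$ for which $A_0\oplus Y$ has isotropic image form a torsor under $\Sp(W_m)$. Choose one. It identifies $G'$ with $\Sp(W_m)$. The diagonal subgroup acts on $W_m\oplus W_N$ through four copies of the standard representation, so the cover splits over it, uniquely. By means of this splitting, the conjugate $\bar\pi$ of a genuine representation of $G_m$ becomes a genuine representation of the cover of $G'$. Cuspidal multiplicities are unchanged.

\subsection{Finite places}
The vanishing theorems of \cite{L} are proved at odd places. We first transport what we need to every finite place, by a global argument in the style of \cite{H}.

\begin{Lem}\label{Lem: small}
Let $v$ be finite, let $r\geq 2d\geq4$, and let $X_1\subset W_r$ be isotropic of dimension $d$. Let $A:X_1\to X_1^\perp/X_1$ be injective. Then $(\Theta_{r,v})_{U_{X_1},\psi_A}=0$ unless $A$ has isotropic image. In that case it is isomorphic to $\Theta_{r-2d,v}$ as a $G_{r-2d,v}$-module.
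\end{Lem}

\begin{proof}
We use the notation of \S\ref{SS: particular} with $X_0=0$. The abelian group $R$ and its character $\psi_T$ are defined for any non-degenerate $T$.

\emph{Step 1: for $T$ defined over $K$, each $\theta^{R,\psi_T}$ is left-invariant under the unipotent elements of $\SO(T)(K_v)$.} Choose a place $w$ where $T$ splits and (T3) holds. By Lemma \ref{Lem: exchange} and (T3), each subgroup $\Lambda(K_w)$ acts trivially on $(\Theta_{r,w})_{R,\psi_T}$. These subgroups generate $\Spin(T)(K_w)$. Consider the elements of the pulled-back cover of $\Spin(T)(\A)$ which fix $\theta^{R,\psi_T}$ on the left. They form a closed subgroup whose projection contains $\Spin(T)(K)\Spin(T)(K_w)$. By strong approximation the projection is onto. A one-parameter unipotent subgroup thus acts by a character of finite order, hence trivially.

\emph{Step 2: for $T$ defined over $K_v$, each unipotent $u\in\SO(T)(K_v)$ acts trivially on $(\Theta_{r,v})_{R,\psi_T}$.} Suppose that $y=ux-x$ has non-zero image. The group $Q=\GL(X)\ltimes\exp(XL^*)$ acts on the characters of $R$. Those which are non-degenerate on $\exp(XX)$ have open orbits, and each is conjugate to some $\psi_{T'}$ over its field of definition. Take a compact open subgroup $Q_0\subset Q(K_v)$ which lifts to the cover and fixes $x$ and $ux$. Then $y=quq^{-1}x-x$ for all $q\in Q_0$.

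Convolve $y$ over $R(K_v)$ with the Fourier transform of the characteristic function of $Q_0\psi_T$. This gives $y'\neq0$, which we complete to a pure tensor $\theta'\in\Theta_r$. By weak approximation, $\theta'(g)\neq0$ for some $g$ with trivial $v$-component. Hence $(\theta')^{R,\xi}(g)\neq0$ for some rational character $\xi$, and necessarily $\xi_v=q\psi_T$ with $q\in Q_0$. As a functional on $\Theta_{r,v}$, this coefficient takes the same non-zero value on $y'$ and $y$. But Step 1 shows that it is invariant under $quq^{-1}$, so it kills $y$. This is a contradiction.

\emph{Step 3.} Take $T$ split. Let $Z$ be a cocharacter of $\SO(T)$ with distinct positive even weights on $X_1$ and their negatives on $X_2$. It lifts to $\Spin(T)$, so by Step 2 the lifts of $Z(t)$ act by scalars on $(\Theta_{r,v})_R$. Apply Proposition \ref{Prop: exponent}(2), with $h$ acting by $1$ on $X$. The Levi factor of $P$ is $\GL_2^d\times\Sp_{2(r-2d)}$, and $R^0$ carries a Whittaker character on each $\GL_2$. By (T2) we obtain $(\Theta_{r,v})_{R'}\cong\Theta_{r-2d,v}$, with $\Lambda$ acting trivially. Every $\psi_A$ is conjugate to some $\psi_{A_B}$, so Lemma \ref{Lem: exchange} finishes the proof.
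\end{proof}

\begin{Prop}\label{Prop: finite}
Let $v$ be finite and let $\pi_v$ be an irreducible genuine unitary representation of $G_{m,v}$. The $G_{m,v}$-coinvariants of $(\Theta_{m+N,v})_{U,\psi_{A_0}}\otimes\bar\pi_v$ are isomorphic to $\bar\pi_v\otimes\Theta_{k,v}$, equivariantly for $G'\times\Sp(W_k)$.
\end{Prop}

\begin{proof}
The unipotent radical attached to $X$ in $\Sp(W_m\oplus W_N)$ is an extension of $XW_m$ by $U$. Hence $(\Theta_{m+N,v})_{U,\psi_{A_0}}$ is the space of compactly supported sections of a sheaf on $\Hom(X,W_m)$. Its stalk at $Y$ is the space of coinvariants for $\psi_{A_0\oplus Y}$. By Lemma \ref{Lem: small}, the sheaf is supported on the torsor described above, and its stalks there are $\Theta_{k,v}$. The diagonal subgroup acts on the stalk at our chosen point by scalars, hence trivially. The claim follows by Frobenius reciprocity.
\end{proof}

\subsection{Complex places}
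By (T4), $\Theta_{m+N,v}$ is a space of sections of a line bundle on the Lagrangian Grassmannian. For a Lagrangian $\ell$, let $\ell_0$ be the image of $\ell\cap X^\perp$ in $W_m\oplus W'\oplus W_k$. Let $\calo$ be the open set where $\ell\cap X=0$ and $\ell_0\cap W_m=0$. Let $\Theta^c$ be the space of sections with compact support in $\calo$.

\begin{Prop}\label{Prop: complex}
A $(U,\psi_{A_0})$-equivariant functional on $\Theta_{m+N,v}$ is determined by its restriction to $\Theta^c$. This restriction factors through an equivariant surjection $\Theta^c\to C_c^\infty(\Sp(W_m))\hat\otimes\Theta_{k,v}$, where $\Sp(W_m)\times G'$ acts on the first factor by the regular representation.
\end{Prop}

\begin{proof}
We use the following principle \cite{KV,JSZ}. If a character of a unipotent group is non-trivial on the stabilizer of every point of an invariant stratum, then that stratum supports no non-zero equivariant distribution.

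If $0\neq x\in\ell\cap X$, then $xW'$ stabilizes $\ell$, and $\psi_{A_0}$ is non-trivial on it. Now let $\ell\cap X=0$ and put $\ell'=\ell_0\cap(W'\oplus W_k)$. This is isotropic of dimension $k+\dim(\ell_0\cap W_m)$. If $y\in\ell\cap X^\perp$ lifts an element of $\ell'$, then $xy\in\Lie U$ stabilizes $\ell$ for every $x\in X$. So the character is non-trivial on the stabilizer unless $\ell'\subset W_k$, and this inclusion forces $\ell\in\calo$. This proves the first assertion.

On $\calo$ the spaces $\ell'$ form a vector bundle. Choose a local smooth section $y(\ell)$ of lifts. The element $xy(\ell)$ fixes $\ell$ and acts trivially on the fibre there. An equivariant distribution is therefore annihilated by the real and imaginary parts of the functions $\la A_0x,y(\ell)\ra$. These cut out $\Omega=\{\ell'\subset W_k\}$ transversally, because the tangent space $\mathrm{Sym}^2\ell_0^*$ of the Grassmannian maps onto $\Hom(\ell',W')$ at points of $\Omega$. So the distribution is supported on $\Omega$ and has no transversal derivatives.

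For $\ell\in\Omega$, the space $\ell_0$ is the sum of a Lagrangian $\ell'\subset W_k$ and the graph of an anti-isometry $W_m\to W'$. The group $U$ is transitive on the fibres of $\ell\mapsto\ell_0$. The required map restricts a section to $\Omega$ and integrates it over these fibres against $\psi_{A_0}^{-1}$. The unnormalized inducing character on $\GL(\ell')$ is $|\det|^{1/4+(m+N+1)/2}$, and the integration contributes $|\det|^{-2m}$. Their product is $|\det|^{1/4+(k+1)/2}$, which induces $\Theta_{k,v}$.
\end{proof}

\section{Multiplicity One for the Theta Representation}\label{S: mult one}

\begin{Lem}\label{Lem: no cusp}
For $j\geq1$, no cuspidal representation of $G_j$ is isomorphic to $\Theta_j$.
\end{Lem}

\begin{proof}
Suppose that $\phi$ is one. Let $\tau$ be the irreducible automorphic representation of the cover of $\GL_1$ with the distinguished central character. Put $x_i=i-\frac12$ and $x=x_j$. Let $M(s)$ be the global intertwining operator on the representation $\Ind(\tau|\cdot|^{s/2}\otimes\phi)$ of $G_{j+1}$. It satisfies $M(-s)M(s)=1$ and is Hermitian for real $s$. Since $\phi$ is cuspidal, its poles with $s>0$ are simple and have positive semi-definite residues \cite[IV.3.11]{MW2}.

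Let $S$ be a large finite set of finite places. We restrict to vectors which are spherical outside $S$, including at the complex places. Let $\xi$ be the completed zeta function of $K$, normalized so that $\xi(s)=\xi(1-s)$, and put
\[
c(s)=\frac{\xi(s-x)\,\xi(2s)}{\xi(s+x+1)\,\xi(2s+1)},\qquad N(s)=c(s)^{-1}M(s).
\]
Then $N(-s)N(s)=1$. By the Gindikin--Karpelevich formula \cite{Gao}, $N(s)$ equals $\bigotimes_{v\in S}c_v(s)^{-1}M_v(s)$ up to a nowhere vanishing entire factor.

In these coordinates $\Theta_{j,v}$ embeds in the principal series with parameters $(-x_j,\dots,-x_1)$. By (T2) it is killed by the intertwining operator of each simple root. The operator $M_v(s)$ is the restriction of a product of rank-one operators whose parameters are, in order,
\begin{equation}\label{eqn: parameters}
s+x_j,\ \dots,\ s+x_1,\ 2s,\ s-x_1,\ \dots,\ s-x_j .
\end{equation}
A rank-one operator is holomorphic at a non-zero real parameter. At $0$ it has a simple pole, whose residue is a non-zero scalar once the inducing data are identified. Since $c_v$ has a simple pole at $x$, we see that $N(s)$ is holomorphic on $[x,x+1]$. It is non-zero at $x+1$, where each $M_v$ is a convergent integral over the open cell.

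Suppose $j=1$. At $s=\frac12$ the first two operators in \eqref{eqn: parameters} compose to a convergent integral over a two-dimensional Schubert cell of $P_1\backslash\Sp_4$. This is non-zero on a section supported near a point of the cell. The third operator has a pole. Hence $N(\frac12)\neq0$. But $c$ has a double pole at $\frac12$, so $M$ has one too, which is impossible.

Suppose $j\geq2$. Replace $s$ by $-s$ in \eqref{eqn: parameters}. For $s\in[x,x+1)$, the only possible pole comes from the first operator, at $s=x$. Its residue is scalar, and the second operator then has parameter $-1$ and kills $\Theta_{j,v}$. So $M_v(-s)$ is holomorphic on $[x,x+1)$. As $c_v(-s)$ has no zero there, $N(-s)$ is holomorphic, and thus $N(s)$ is invertible on $[x,x+1)$.

The residue of $c$ is negative at $x$ and positive at $x+1$. Therefore $N(x)\leq0$ and $N(x+1)\geq0$. On each isotypic component for a maximal compact subgroup, invertibility forces $N(s)$ to be negative definite on $[x,x+1)$. Hence $N(x+1)=0$, a contradiction.
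\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: mult one}]
Suppose that a realization of $\Theta_r$ has a non-zero cuspidal component along a standard parabolic $P$, possibly the whole group. Then $\Theta_r$ embeds in $\Ind_P(\tau_1\otimes\dots\otimes\tau_s\otimes\phi)$. Here the $\tau_i$ and $\phi$ are irreducible cuspidal representations of the covers of $\GL_{a_i}$ and $\Sp_{2j}$. Their finite components are theta representations by (T2), and their complex components are spherical by (T4).

We have $a_i\leq2$, because cusp forms on covers of $\GL_a$ are generic, while $\Theta_{\GL_a,w}$ is not generic for $a\geq3$ and odd $w$ \cite[\S I.3]{KP}. If $a_i=2$, restriction gives a cuspidal representation of $\Mp_2(\A)$ which is an even Weil representation at all finite places and is spherical at infinity. But a cuspidal representation which is a Weil representation almost everywhere is an odd Weil representation somewhere \cite{GPS,Wa}. So every $a_i=1$.

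By weak approximation, the central character of $\tau_i$ is determined by its finite components. The infinitesimal character of the spherical representation $\phi_\infty$ is then that of $\Theta_{j,\infty}$. Thus $\phi\cong\Theta_j$, and Lemma \ref{Lem: no cusp} gives $j=0$.

A realization is therefore determined by its Borel constant term \cite[I.3.4]{MW2}. By (T2) and weak approximation, this term transforms by one fixed character of the centre of the covering torus. The automorphic forms on the torus with that central character form an irreducible representation (\cite[\S II.1]{KP}, \cite{We}). Finally, at each place the space of maps from $\Theta_{r,v}$ to the resulting principal series is one-dimensional, by (T2) or by sphericity.
\end{proof}

\section{Global Lifting}\label{S: lift}

We say that a function $F$ on $G_N$ has \emph{type $m$} if $F_{P_a}$ has exponent $E_a(m+N)$ for every $1\leq a\leq N$.

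\subsection{Constant terms}
The following is an exact form of the tower property of \cite{L}.

\begin{Prop}\label{Prop: constant}
Let $f$ be a cusp form on $G_m$ and let $\theta\in\Theta_{m+N}$. Then
\[
\theta(f)_{P_a}(h)=\int_{[\Sp_{2m}]}\theta_{P_a}(g,h)\overline{f(g)}\,dg,
\]
where on the right $P_a$ stabilizes the same isotropic subspace in $W_m\oplus W_N$. In particular $\theta(f)$ has type $m$.
\end{Prop}

\begin{proof}
Let $X$ be the isotropic subspace. Expand the constant term of $\theta$ along $XW_m$. We get $\sum_Y\theta^{U_X,\psi_Y}$, where $Y\in\Hom(X,W_m)$ and $U_X$ is taken in the large group. The term $Y=0$ gives the stated formula. If the image $J$ of $Y$ is not isotropic, the term vanishes by (T3).

Let $J\neq0$ be isotropic. We claim that $\theta^{U_X,\psi_Y}$ is invariant under the unipotent radical $N_J$ of the stabilizer of $J$ in $\Sp(W_m)$. Below, the weights of $S$ on dual subspaces are the opposite ones, and all remaining weights are $0$.

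First expand along $JJ$, and consider a character $\psi_T$ with $T\neq0$. Let $S$ have weight $\frac34$ on the radical of $T$ and weight $1$ on a complement in $J$. Choose its weights on $X$ to be $\frac{11}4$ and $3$, so that $Y$ lowers weights by $2$. Then $N_{S,f}=U_X\exp(JJ)$, where $f$ is given by $Y$ and $T$, and $f^2\neq0$. So this term vanishes by (T3).

Next let $S$ have weight $4$ on $X$ and $2$ on $J$, and expand along $JW''$, where $W''$ is the zero weight space. A non-trivial character again gives $f^2\neq0$. This proves the claim.

After unfolding, the contribution of the orbit of $Y$ has $\int_{[N_J]}\overline{f(ug)}\,du=0$ as an inner integral. The last assertion follows from (T1).
\end{proof}

\begin{Lem}\label{Lem: L2}
Let $F$ have type $m$, and suppose that $F_{P_a}=0$ whenever $a\geq2(N-m)$. Then $F$ is square-integrable. The second hypothesis is empty if $N>2m$.
\end{Lem}

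\begin{proof}
We have $F=\sum_P\sum_{Q\subset P}(-1)^{\dim A_Q/A_P}F_Q$, the sums being over standard parabolic subgroups, with $A_P$ the split centre of the Levi factor. On a Siegel set, the inner sum is rapidly decreasing modulo $A_P$ \cite[I.2.12]{MW2}. It transforms under $A_P$ by the given exponents, and it vanishes if $P\subset P_a$ with $a\geq2(N-m)$. For the remaining $a$, the exponent $E_a(m+N)$ is less than $a(2N+1-a)/2$, which is the exponent of $\delta_{P_a}^{1/2}$. So each inner sum is square-integrable on the Siegel set.
\end{proof}

\subsection{Non-vanishing}
The first lemma is a form of the non-singularity argument of \cite{H}.

\begin{Lem}\label{Lem: nonsingular}
Let $\Psi\neq0$ be a function on $G_r$ with $r\geq7$. Let $X$ be isotropic of dimension $4$, with a split form $T$. Then $\Psi^{\exp(XX+XL),\psi_T}\neq0$.
\end{Lem}

\begin{proof}
We show by induction on $d\leq7$ that $\Psi$ has a non-zero coefficient for some non-degenerate form $T_d$ on an isotropic space of dimension $d$. Given $T_d$ with $d<7$, some Fourier--Jacobi coefficient of a translate of $\Psi$ against a classical theta series is non-zero \cite{I}. It is an automorphic function on $G_{r-d}$, on which $\mu_4$ acts by an odd power of $\epsilon$.

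This function is not left-invariant under a long root subgroup. Otherwise it would be invariant under all rational conjugates of that subgroup, and these generate a group containing $\mu_4$. So it has a non-zero coefficient $\psi(b\,\cdot)$ along the root subgroup, with $b\neq0$. Unfolding the theta series shows that the coefficient of $\Psi$ for $T_d\oplus\la b\ra$ is non-zero.

Since $K$ is totally imaginary, every form of dimension at least $5$ is isotropic. Hence $T_7$ contains a split form of dimension $4$, and $\Psi^{\exp(XX),\psi_T}\neq0$. Expand along $XL$. All characters that occur are conjugate to $\psi_T$ under $\exp(XL^*)(K)$.
\end{proof}

\begin{Prop}\label{Prop: nonvanishing}
Let $N\geq3m+4$ and let $F\neq0$ be a function of type $m$ on $G_N$. Then $D(F)\neq0$.
\end{Prop}

\begin{proof}
Let $D_j$ be defined like $D$, with $j$ in place of $m$, so that $D_0(F)=F$. Suppose that $D_j(F)\neq0$ and $D_{j+1}(F)=0$ for some $j<m$. Use the notation of \S\ref{SS: particular} with $\dim X_0=2j$ and $d=2$. Lemma \ref{Lem: nonsingular}, applied to $D_j(F)$ on $G_{N-3j}$, shows that $F^R\neq0$.

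By Lemma \ref{Lem: exchange}, every non-trivial coefficient of $F^R$ along $\Lambda$ is exchanged with $D_{j+1}(F)=0$. So $F^R$ is left-invariant under $\Lambda(\A)$. The group $\Lambda$ and its opposite generate a copy of $\SL_2$ in $\SO(T)$, and $F^R$ is invariant under its rational points. Hence it is also invariant under the opposite group. It follows that $F^R$ has exponent $0$ for the cocharacter $Z$ acting by $t$ on $X_1$ and by $t^{-1}$ on $X_2$.

Apply Proposition \ref{Prop: exponent}(1), with $h$ acting by $2$ on $X_0$ and by $1$ on $X$, and with $\fp=X_0X^*+XL$. The parabolic is the stabilizer $P_4$ of $X_1\oplus X_2^*$. The negative weights on $\Lie R$ occur in $X_0(X_2+X_1^*)$, $X_2X_2$ and $X_2L$. Therefore
\[
d(R)=8j+6+2(N-3j-4)=2N+2j-2 .
\]
We obtain $0=E_4(m+N)-d(R)=2(m-j)$, a contradiction.
\end{proof}

\section{Howe Duality}\label{S: Howe}

In this section $\pi$ and $\sigma$ denote abstract irreducible representations of $G_m$ and $G_n$, with $m,n\geq1$, which occur in the cuspidal spectrum. Let $M(\pi)$ be the space of equivariant maps from $\pi$ to cusp forms. It is a Hilbert space of finite dimension $\mult(\pi)$. For $\alpha\in M(\pi)$ and $\beta\in M(\sigma)$ put
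\[
t_{\alpha,\beta}(\theta,x,y)=\int_{[\Sp_{2m}]}\int_{[\Sp_{2n}]}\theta(g,h)\,\overline{\alpha x(g)}\;\overline{\beta y(h)}\,dh\,dg .
\]
Let $\calt(\pi,\sigma)$ be the span of these forms on $\Theta_{m+n}\otimes\bar\pi\otimes\bar\sigma$. Interchanging the two summands of $W_m\oplus W_n$ identifies $\calt(\pi,\sigma)$ with $\calt(\sigma,\pi)$.

Let $\calh_N$ be the space of continuous bilinear maps $\Phi$ from $\Theta_{m+N}\times\bar\pi$ to smooth vectors of type $m$ in $L^2(\Sp_{2N}(K)\backslash G_N)$ which are $G_m$-invariant and $G_N$-equivariant. For $N>2m$ it contains the maps
\[
\Phi_\alpha(\theta,x)=\theta(\alpha x).
\]
This follows from Proposition \ref{Prop: constant} and Lemma \ref{Lem: L2}; continuity follows from the closed graph theorem.

\subsection{The upper bound}

\begin{Prop}\label{Prop: upper}
For all large $N$ we have $\dim\calh_N\leq\mult(\pi)$.
\end{Prop}

\begin{proof}
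Given $\Phi\in\calh_N$, put $\lambda(\theta,x)=D(\Phi(\theta,x))(1)$. By Proposition \ref{Prop: nonvanishing}, $\lambda$ determines $\Phi$. The functional $\lambda$ is $G_m$-invariant and $(U,\psi_{A_0})$-equivariant. By Propositions \ref{Prop: finite} and \ref{Prop: complex}, it is determined by the functional that it induces on $\bar\pi\otimes\Theta_k$. (At almost all places the spherical vector maps to a spherical vector, so the local statements may be multiplied together.)

The induced functional is invariant under the rational points of $G'\times\Sp(W_k)$. It is therefore an automorphic realization of $\bar\pi\otimes\Theta_k$. By Theorem \ref{Thm: mult one}, it is the product of an automorphic realization $\iota$ of $\bar\pi$ and the standard realization of $\Theta_k$. The map $\Phi\mapsto\iota$ is linear and injective, so it suffices to prove that $\iota$ is cuspidal.

Let $F$ be in the image of $\Phi$. The functions $g'\mapsto D(F)(g'g)$ on the cover of $G'$ have the infinitesimal character of $\bar\pi$. This is clear for $\theta$ with complex components in $\Theta^c$, and follows in general from the first assertion of Proposition \ref{Prop: complex}.

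Let $J\subset W'$ be isotropic of dimension $j\geq1$. Let $Z$ be the cocharacter of $G'$ acting by $t$ on $J$ and by $t^{-1}$ on $J^*$, and let $N_J\subset G'$ be the corresponding unipotent radical. Put $R=UN_J$. Then $F^R$ is the constant term of $D(F)$ along $N_J$. It is $Z$-finite, and its possible exponents lie in a finite set depending only on the infinitesimal character of $\pi$.

Apply Proposition \ref{Prop: exponent}(1), with $h$ acting by $2$ on $X$ and with $\fc=\Lie N_J$. The parabolic is $P_{3j}$. The space $XW_k$ contributes $2jk$ to $d(R)$, and the remaining contribution depends only on $m$ and $j$. So $F^R$ has exponent
\[
E_{3j}(m+N)-d(R)=-\tfrac12\,jN+c(m,j).
\]
For large $N$ this is outside the finite set. Hence $F^R=0$, and $\iota$ is cuspidal.
\end{proof}

\subsection{The lower bound}
For $n<N$, let $Q_n$ be the standard parabolic subgroup with Levi factor $\GL_1^{N-n}\times\Sp_{2n}$. For a function $F$ on $G_N$, let $c_\sigma(F)$ be the $\sigma$-isotypic cuspidal projection of $F_{Q_n}|_{G_n}$.

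Let $\rho_n:\Theta_{m+N}\to\Theta_{m+n}$ be the analogous constant term map. By (T1) it has dense image. Regard elements of $\calt(\pi,\sigma)$ as maps $\Theta_{m+n}\otimes\bar\pi\to\sigma$. Proposition \ref{Prop: constant} gives
\begin{equation}\label{eqn: c}
c_\sigma\circ\Phi_\alpha=\sum_\beta\ \beta\circ t_{\alpha,\beta}\circ\rho_n,
\end{equation}
where $\beta$ runs over an orthonormal basis of $M(\sigma)$. We identify the right side with $\sum_\beta t_{\alpha,\beta}\otimes\beta\in\calt(\pi,\sigma)\otimes M(\sigma)$.

\begin{Prop}\label{Prop: lower}
Let $\Sigma$ be a finite set of classes $\sigma$, of any ranks less than $N$, and let $N>2m$. Then the image of $\calh_N$ under $(c_\sigma)_{\sigma\in\Sigma}$ contains $\bigoplus_{\sigma\in\Sigma}\calt(\pi,\sigma)\otimes M(\sigma)$.
\end{Prop}

\begin{proof}
Let $u=(u_\sigma)$ be a family of unitary operators on the spaces $M(\sigma)$, $\sigma\in\Sigma$. For each $n$ it defines a $G_n$-equivariant unitary operator on cusp forms, equal to the identity on the other isotypic components.

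The $L^2$-space of $G_N$ is the orthogonal sum of the closed spans of pseudo-Eisenstein series attached to the association classes of parabolic subgroups \cite[II.2]{MW2}. The only standard parabolic associate to $Q_n$ is $Q_n$ itself. Let $u$ act on a cuspidal section $\varphi$ for $Q_n$ by acting on the functions $x\mapsto\varphi(xg)$, $x\in G_n$. The relative Weyl group has representatives in $\Sp_{2(N-n)}(K)$, which commute with $G_n$. So $u$ commutes with all the intertwining integrals.

By the inner product formula \cite[II.2.1]{MW2}, this action defines a $G_N$-equivariant unitary operator $\tilde u$ on $L^2$. We take it to be the identity on the other association classes. By adjointness, the cuspidal components of $\tilde uF$ are those of $F$, with $u$ applied along each $Q_n$. A function on a Levi subgroup is determined by its cuspidal components \cite[I.3.4]{MW2}. Hence $\tilde u$ preserves the property of having type $m$.

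Thus $\tilde u\Phi_\alpha\in\calh_N$, and its image is $\bigl(\sum_\beta t_{\alpha,\beta}\otimes u_\sigma\beta\bigr)_{\sigma\in\Sigma}$. The operators $u$ span $\bigoplus_\sigma\mathrm{End}\,M(\sigma)$, and the forms $t_{\alpha,\beta}$ span $\calt(\pi,\sigma)$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: Howe}}
Taking $N$ large in Propositions \ref{Prop: upper} and \ref{Prop: lower} gives the inequality \eqref{eqn: count}, where $\sigma$ runs over the cuspidal classes of all ranks.

Let $0\neq\alpha\in M(\pi)$. By \cite[Theorem 1.1]{L}, the first lift of $\alpha\pi$ is non-zero and cuspidal. Its rank is positive, because $\Theta_m$ is orthogonal to cusp forms. So $\calt(\pi,\sigma)\neq0$ for some $\sigma$. Applying \eqref{eqn: count} to $\pi$ and then to $\sigma$, we find
\[
\mult(\pi)\geq\mult(\sigma)\dim\calt(\pi,\sigma)\geq\mult(\sigma)\geq\mult(\pi).
\]
Hence $\mult(\pi)=\mult(\sigma)$ and $\dim\calt(\pi,\sigma)=1$. Moreover, no other class of any rank contributes to the sum for $\pi$ or to the sum for $\sigma$.

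Consequently the first lift of every realization of $\pi$ has the rank $n$ of $\sigma$ and is $\sigma$-isotypic. Fix a generator $t_0$ of $\calt(\pi,\sigma)$. Then
\[
\sum_\beta t_{\alpha,\beta}\otimes\beta=t_0\otimes b(\alpha)
\]
for a conjugate-linear map $b:M(\pi)\to M(\sigma)$. The first lift of $\alpha\pi$ is the single irreducible space $b(\alpha)\sigma$. It is non-zero for $\alpha\neq0$, so $b$ is injective, and hence bijective. This proves (1) and (3), and (2) follows by symmetry.

For (4), a lift of rank $k\neq n$ is orthogonal to cusp forms, since $\calt(\pi,\sigma')=0$ for every class $\sigma'$ of rank $k$. By Proposition \ref{Prop: constant} and (T1), its constant term along $P_a$ vanishes for $a>k-n$. If $k+n>2m$, then $k-n<2(k-m)$, and Lemma \ref{Lem: L2} applies.

Finally let $N$ be large. Comparing dimensions shows that $c_\sigma$ is an isomorphism from $\calh_N$ onto $t_0\otimes M(\sigma)$. Let $p$ be an equivariant orthogonal projection on the closure of $\Theta_N(\alpha\pi)$. Smooth vectors $F$ in this closure have type $m$ and satisfy $c_\sigma(F)\in b(\alpha)\sigma$, since both conditions are closed. Thus $p\Phi_\alpha\in\calh_N$, and its image under $c_\sigma$ is a multiple of $t_0\otimes b(\alpha)$. So $p\Phi_\alpha$ is a multiple of $\Phi_\alpha$, and $p$ is $0$ or $1$. \qed

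\section{First Occurrence}\label{S: first}

\begin{proof}[Proof of Theorem \ref{Thm: first}]
Put $n=n(\pi)$ and $\sigma=\Theta(\pi)$. We first show that
\begin{equation}\label{eqn: l}
l(l+4)\leq8n\qquad\text{if } l=n-m>0 .
\end{equation}
Let $f$ lie in a maximal nilpotent orbit supporting $\sigma$. For a cuspidal representation of a finite central extension, such an orbit meets no proper Levi subalgebra defined over $K$ \cite[\S8]{GGS2}. So the Jordan blocks of $f$ have even size, and the quadratic form attached to each size is anisotropic. Since $K$ is totally imaginary, each size occurs at most four times.

By \cite[Theorem 10.1]{L}, for almost all $w$ the representation $\sigma_w$ is a constituent of $\Ind(\chi_1\otimes\dots\otimes\chi_m\otimes\Theta_{l,w})$, induced from the Levi subgroup $\GL_1^m\times\Sp_{2l}$. The wave front set of this representation is induced from that of $\Theta_{l,w}$ (\cite[II.1.3]{MW1}, \cite{P}). Hence $f$ lies in the closure of the orbit induced from $(2^l)$, and has rank at most $2m+l$. It therefore has at least $l$ Jordan blocks. It follows that
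\[
2n\geq\sum_{i=1}^l2\lceil i/4\rceil\geq\frac{l(l+4)}4,
\]
which is \eqref{eqn: l}.

If $n>m$, then \eqref{eqn: l} reads $(n-m-2)^2\leq8m+4$. If $n<m$, Theorem \ref{Thm: Howe}(2) allows us to apply \eqref{eqn: l} to $\sigma$. This gives $(m-n)(m-n+4)\leq8m$, which is the same inequality. The case $n=m$ is clear.
\end{proof}

\end{document}
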